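\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\too}{\longrightarrow}

\title[Character varieties characterize surface groups]{E-polynomials and symplectic forms of character varieties characterize surface groups}
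\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove a converse to Goldman's theorem. If the cup product form of a finitely generated group is non-degenerate on the identity components of all its $\GL(n,\CC)$-representation varieties, then these components are the representation varieties of a closed orientable surface. We also prove that surface groups are determined, among finitely generated residually finite groups, by the E-polynomials of their representation varieties into connected algebraic groups.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Gamma$ be a finitely generated group and let $G$ be a complex linear algebraic group. The representations of $\Gamma$ into $G$ form an affine scheme $\Hom(\Gamma,G)$. For $G=\GL(n,\CC)$, we denote the representation variety and the character variety by
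$$
\cR_n(\Gamma)=\Hom(\Gamma,\GL(n,\CC)), \qquad \cM_n(\Gamma)=\cR_n(\Gamma)/\!/\GL(n,\CC),
$$
and the connected component of the trivial representation by $\cR^0_n(\Gamma)\subset \cR_n(\Gamma)$. The most studied case is the fundamental group of the closed orientable surface $\Sigma_g$ of genus $g\geq 1$,
$$
\pi_g=\Big\langle a_1,b_1,\ldots,a_g,b_g \,\Big|\, \prod_{i=1}^g[a_i,b_i]\Big\rangle .
$$

\medskip

Two properties of these varieties have received much attention. The first is that their E-polynomials can be computed. For twisted character varieties this was done by Hausel and Rodriguez-Villegas \cite{HRV} for $\GL(n,\CC)$, and by Mereb \cite{Mereb} for $\SL(n,\CC)$. Logares, Mu\~noz and Newstead \cite{LMN} introduced a method based on stratifications, with which Mart\'{\i}nez and Mu\~noz \cite{MM} treated $\SL(2,\CC)$ for every genus and every holonomy around a puncture, including the singular untwisted case. Baraglia and Hekmati \cite{BH} dealt with rank three, and the recursion on the genus in \cite{MM} became a topological quantum field theory in \cite{GLM}.

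The second property is that they are symplectic. For any $\Gamma$ and any representation $V$, a class $z\in H_2(\Gamma,\CC)$ defines a skew-symmetric form on the space of infinitesimal deformations of $V$,
$$
\omega_z: H^1(\Gamma,\End V)\times H^1(\Gamma,\End V)\too \CC, \qquad \omega_z(a,b)=\langle \tr(a\cup b),z\rangle ,
$$
see \cite{Karshon}. For the fundamental class of $\pi_g$, this form is non-degenerate at every representation, and it gives the symplectic structure of Atiyah--Bott and Goldman \cite{AB,Goldman}.

In this paper we show that each of the two properties singles out surface groups. We begin with the E-polynomials, which we denote by $e(\cdot)$.

\begin{thm}\label{thm:E}
Let $\Gamma$ be a finitely generated residually finite group, and let $g\geq 1$. Assume one of the following.
\begin{itemize}
\item[(a)] $e(\Hom(\Gamma,G))=e(\Hom(\pi_g,G))$ for every connected complex linear algebraic group $G$.
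\item[(b)] For some $s$, the group $\Gamma$ has a presentation with $s$ generators and at most $s-2g+1$ relators, and for every $n\geq 1$,
$$
e(\cR_n(\Gamma))=e(\cR_n(\pi_g)), \qquad e(\cM_n(\Gamma))=e(\cM_n(\pi_g)).
$$
\end{itemize}
Then $\Gamma\cong\pi_g$.
\end{thm}

For one-relator groups, the condition on the presentation in (b) follows from the equality for $n=1$.

Our main theorem is a converse to Goldman's theorem. It needs neither residual finiteness nor any finiteness condition beyond finite generation. We leave aside the case $b_1(\Gamma)=0$, in which $\cR_n^0(\Gamma)$ is a point and the surface is the sphere. We write $V^\Gamma$ and $V_\Gamma$ for the invariants and the coinvariants of $V$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group with $b_1(\Gamma)>0$. The following are equivalent.
\begin{enumerate}
\item There is a class $z\in H_2(\Gamma,\CC)$ such that $\omega_z$ is non-degenerate at every point of $\cR^0_n(\Gamma)$, for all $n$.
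\item There is some $g\geq 1$ such that, for all $n$ and all $V\in\cR_n^0(\Gamma)$,
$$
\dim H^1(\Gamma,V)=(2g-2)\dim V+\dim V^\Gamma+\dim V_\Gamma .
$$
\item There is some $g\geq 1$ and an epimorphism $\Gamma\to\pi_g$ which induces isomorphisms of schemes $\cR_n(\pi_g)\cong\cR_n^0(\Gamma)$, for all $n$.
\end{enumerate}
\end{thm}

By theorems of Eckmann, M\"uller and Linnell \cite{EM,EL}, a Poincar\'e duality group of dimension two is a surface group. Bowditch \cite{Bowditch} proved the corresponding statement over a field, up to finite index. These results require duality with coefficients in the group ring, whereas character varieties only involve finite-dimensional coefficients. The work in Theorem \ref{thm:main} consists in passing from the latter to the former.

Finite quotients and word measures have also been used to recognize surfaces. Fuchsian groups are distinguished by their finite quotients from other lattices \cite{BCR}, and surface groups from other limit groups \cite{Wilton}; see also \cite{Morales}. Surface words are determined by the measures that they induce on compact groups \cite{MP}. By a theorem of Katz \cite[Appendix]{HRV}, groups with the same finite quotients have representation varieties with the same E-polynomials. Hypothesis (a) is thus weaker than an equality of finite quotients, and it involves only connected groups in characteristic zero.

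The proof goes as follows. We first reduce each of the hypotheses above to the numerical condition (2). We then pass to a quotient $\Lambda$ of $\Gamma$ which is residually finite rationally solvable (RFRS) in the sense of Agol \cite{Agol}. This class of groups was brought into the study of finite quotients of free and surface groups by Jaikin-Zapirain \cite{JZgenus}. Kielak's theorem on Novikov rings \cite{Kielak} and Stallings' theorem on ends give a finite free resolution of length two for a subgroup of finite index of $\Lambda$. This step is close to the work of Fisher \cite{Fisher}, who assumes that the cohomological dimension is two, and to an argument in \cite{Pro} for subgroups of pronilpotent completions of free groups. The failure of Poincar\'e duality is then measured by a single square matrix over the group ring. Condition (2) implies that this matrix is invertible in many finite-dimensional representations, and we deduce that it is invertible. The model for this last step is the detection of the Thurston norm by twisted Alexander polynomials \cite{FV}.

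Section \ref{sec:topol} contains some consequences, and examples which show the role of the hypotheses. One consequence is a factorization theorem of a kind familiar for compact K\"ahler manifolds, valid here for arbitrary finite complexes.

\begin{cor}\label{cor:complex}
Let $X$ be a connected finite complex with $b_1(X)>0$, and let $z\in H_2(X,\CC)$. Suppose that $\omega_z$ is non-degenerate on $H^1(X,\End V)$ for every flat bundle $V$ that can be deformed to a trivial one. Then $b_1(X)=2g$ is even, and there is a map $X\to\Sigma_g$ which identifies the identity components of $\Hom(\pi_g,G)$ and $\Hom(\pi_1(X),G)$, for every complex linear algebraic group $G$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{E-polynomials and cocycles}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The E-polynomial of a complex variety $Z$ is
$$
e(Z)=\sum_{k,a,b}(-1)^k\, h^{a,b}(H^k_c(Z))\,u^av^b .
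$$
For a scheme, we take its reduced structure. We put $q=uv=e(\CC)$. The following properties will be used.
\begin{itemize}
\item[(E1)] The E-polynomial is additive for stratifications, and multiplicative for fibrations that are locally trivial in the Zariski topology.
\item[(E2)] If $Z\neq\emptyset$, then $e(Z)$ is positive when $u=v$ is a large real number, since its leading coefficient counts the components of maximal dimension. In particular, a subvariety of $Z$ with the same E-polynomial as $Z$ is all of $Z$.
\item[(E3)] The polynomial $e(\Sym^kZ)$ depends only on $k$ and $e(Z)$, see \cite{Cheah}.
\item[(E4)] Let $Z_1,\ldots,Z_r$ be separated schemes of finite type over $\ZZ[1/D]$, and let $c_i\in\ZZ$. If $\sum c_i|Z_i(\FF)|=0$ for all finite fields $\FF$ of characteristic prime to $D$, then $\sum c_i\,e(Z_i(\CC))=0$. This is due to Katz \cite[Appendix]{HRV}.
\end{itemize}

By a $\Gamma$-module we mean a finite-dimensional complex representation, unless another field or ring is indicated. We write $h^k(V)=\dim H^k(\Gamma,V)$ and $h_k(V)=\dim H_k(\Gamma,V)$, so that $h_k(V)=h^k(V^*)$. Our reference for group cohomology is \cite{Brown}.

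If $\Gamma$ has $s$ generators, the space of cocycles $Z^1(\Gamma,V)\subset V^s$ is the kernel of the matrix of Fox derivatives of the relators. For a family of modules over a noetherian base, finitely many relators suffice. Hence $\dim Z^1(\Gamma,V)$ is a constructible function of $V$, and the spaces $Z^1(\Gamma,V)$ form a vector bundle over any reduced subscheme on which their dimension is constant.

Given $g\geq 1$, we define the \emph{defect} of $V$ as
\begin{equation}\label{eqn:defect}
\begin{aligned}
\delta(V)&=h^1(V)-h^0(V)-h_0(V)-(2g-2)\dim V\\
&=\dim Z^1(\Gamma,V)-h_0(V)-(2g-1)\dim V .
\end{aligned}
\end{equation}
For $\Gamma=\pi_g$, the defect vanishes identically over any field, by Poincar\'e duality.

Let $\cC(\Gamma)$ be the class of modules that lie in some $\cR_n^0(\Gamma)$. It is closed under direct sums and duals. It is also closed under extensions, since an extension degenerates to a direct sum by scaling its class. It contains the characters of $H_1(\Gamma,\ZZ)/\text{torsion}$. Condition (2) of Theorem \ref{thm:main} says that $\delta$ vanishes on $\cC(\Gamma)$.

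%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the defect from the symplectic form}\label{sec:symp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{prop:symp}
Assume condition (1) of Theorem \ref{thm:main}. Then $b_1(\Gamma)=2g$ is even, and $\delta$ vanishes on $\cC(\Gamma)$.
\end{prop}

\begin{proof}
The form $\omega_z$ on $H^1(\Gamma,\CC)$ is non-degenerate, so $b_1(\Gamma)=2g$ and $\delta(\CC)=0$.

Let $V\in\cC(\Gamma)$. With respect to the trace form, $\End(V\oplus\CC)$ is the orthogonal sum of $\End V$, $\CC$ and $V\oplus V^*$, and both $V$ and $V^*$ are isotropic. As $\omega_z$ is non-degenerate at $V\oplus\CC$, the pairing of $H^1(\Gamma,V)$ with $H^1(\Gamma,V^*)$ is perfect. Equivalently,
\begin{equation}\label{eqn:cap}
\cap\, z: H^1(\Gamma,V)\too H_1(\Gamma,V)
\end{equation}
is an isomorphism.

Let $0\to V'\to V\to V''\to 0$ be an exact sequence in $\cC(\Gamma)$. Since (\ref{eqn:cap}) is natural, the long exact sequences in cohomology and homology splice into an exact sequence
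\begin{align*}
0&\to H^0(V')\to H^0(V)\to H^0(V'')\to H^1(V')\to H^1(V)\to H^1(V'')\\
&\to H_0(V')\to H_0(V)\to H_0(V'')\to 0 .
\end{align*}
Therefore $\delta(V)=\delta(V')+\delta(V'')$.

Now take a smooth irreducible curve with a map to $\cR_n^0(\Gamma)$, and a point $x$ on it with local ring $\mathcal{O}$ and uniformizer $t$. The module $V_k=(\mathcal{O}/t^k)^n$ is an iterated extension of $k$ copies of the fiber $V_x$, so $\delta(V_k)=k\,\delta(V_x)$. On the other hand, $Z^1(\Gamma,V_k)$ and $H_0(\Gamma,V_k)$ are a kernel and a cokernel of the reductions modulo $t^k$ of fixed finite matrices over $\mathcal{O}$. The Smith normal form gives $\delta(V_k)=k\,\delta_{\mathrm{gen}}+O(1)$, where $\delta_{\mathrm{gen}}$ is the defect at the generic point of the curve. Thus $\delta(V_x)=\delta_{\mathrm{gen}}$ for all $x$. Any two points of $\cR_n^0(\Gamma)$ are joined by a chain of such curves, so $\delta$ is constant on $\cR_n^0(\Gamma)$, with value $\delta(\CC^n)=0$.
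\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the defect from $e(\Hom(\Gamma,G))$}\label{sec:conn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{prop}\label{prop:conn}
Under hypothesis (a) of Theorem \ref{thm:E}, $\delta(V)=0$ for every $\Gamma$-module $V$.
\end{prop}

\begin{proof}
For $0\leq k\leq n$, let $G_{n,k}\subset\GL(n,\CC)$ be the subgroup that fixes the last $k$ coordinate functions. It is connected. Stratify $\Hom(\Gamma,G_{n,k})$ by the sets $Z_j(\Gamma)$ on which $\dim Z^1(\Gamma,\CC^n)=j$. A representation into $(\CC^n)^m\rtimes G_{n,k}$ is a representation into $G_{n,k}$ together with $m$ cocycles. Hence
$$
e\big(\Hom(\Gamma,(\CC^n)^m\rtimes G_{n,k})\big)=\sum_j e(Z_j(\Gamma))\,q^{jm}, \qquad m\geq 0 .
$$
By the Vandermonde determinant, $e(Z_j(\Gamma))=e(Z_j(\pi_g))$ for all $j$. For $j<(2g-1)n+k$ the set $Z_j(\pi_g)$ is empty, and so is $Z_j(\Gamma)$ by (E2). Every module $V$ is conjugate to a representation into $G_{n,k}$ with $k=h_0(V)$. We conclude that $\delta(V)\geq 0$.

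Let $Y_{k,b}\subset\cR_n(\Gamma)$ be the stratum on which $h_0=k$ and $\delta=b$. Then
\begin{align*}
\sum_{k,b} e(Y_{k,b})\,q^{(2g-1)n+k+b}&=e\big(\Hom(\Gamma,\CC^n\rtimes\GL(n,\CC))\big),\\
\sum_{k,b} e(Y_{k,b})\,q^{k}&=e(\cR_n(\Gamma))+(q^n-1)\,e(\Hom(\Gamma,G_{n,1})).
\end{align*}
The second equality is obtained by projecting the variety of pairs (representation, invariant linear form) to each of its two factors. It follows that $\sum e(Y_{k,b})\,q^k(q^b-1)$ has the same value for $\Gamma$ as for $\pi_g$, namely zero. Only values $b\geq0$ occur, so (E2) shows that $Y_{k,b}$ is empty for $b>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the defect from $e(\cR_n)$ and $e(\cM_n)$}\label{sec:gl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we use the M\"obius inversion with which Reineke \cite{Reineke} counted simple representations of quivers.

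\begin{prop}\label{prop:gl}
Under hypothesis (b) of Theorem \ref{thm:E}, $\delta(V)=0$ for every $\Gamma$-module $V$.
\end{prop}

\begin{proof}
The case $n=1$ gives $b_1(\Gamma)=2g$. After adding trivial relators, there are exactly $m=s-2g+1$ of them. The cokernel of the Fox matrix $V^s\to V^m$ surjects onto the corresponding cokernel for the trivial module $V_\Gamma$, which has dimension $(m-s+2g)h_0(V)=h_0(V)$. By (\ref{eqn:defect}), this means that $\delta(V)\geq0$.

For modules $V,S$ over any field, let $\delta(V,S)$ be the defect of $V^*\otimes S$. Thus
\begin{align*}
\delta(V,S)={}&\dim\Ext^1_\Gamma(V,S)-\dim\Hom_\Gamma(V,S)-\dim\Hom_\Gamma(S,V)\\
&-(2g-2)\dim V\dim S .
\end{align*}
This number is additive for direct sums and is unchanged by field extensions. We prove by induction on $d$ that $\delta(V,S)=0$ for all complex modules with $S$ simple and $\dim V+\dim S=d$. The case $d=1$ is trivial, and the proposition follows by taking $S=\CC$.

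Assume the claim below $d$. By constructibility, it also holds below $d$ over $\overline{\FF}_p$, for all large $p$. Let $\FF_q$ be a finite field of such a characteristic. If $V,S$ are modules over $\FF_q$ with $S$ semisimple and $\dim V+\dim S\leq d$, then $\delta(V,S)=0$, except perhaps when $\dim V+\dim S=d$ and $S$ is absolutely simple.

In the sums below, modules run over isomorphism classes over $\FF_q$, and $S$ is semisimple. Counting extensions gives
\begin{equation}\label{eqn:hall}
\begin{aligned}
\sum_M&\frac{|\{S'\subset M \mid S'\cong S,\ M/S'\cong V\}|}{|\Aut M|}
=\frac{|\Ext^1_\Gamma(V,S)|}{|\Hom_\Gamma(V,S)|\,|\Aut S|\,|\Aut V|}\\
&=q^{(2g-2)\dim V\dim S+\delta(V,S)}\,\frac{|\Hom_\Gamma(S,V)|}{|\Aut S|\,|\Aut V|}\, .
\end{aligned}
\end{equation}
For $S=\bigoplus S_i^{m_i}$, with the $S_i$ simple and pairwise non-isomorphic, put
$$
\mu(S)=\prod_i(-1)^{m_i}\,|\End_\Gamma S_i|^{m_i(m_i-1)/2}.
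$$
By the $q$-binomial theorem, the sum of $\mu(S')$ over all semisimple submodules $S'$ of a non-zero module is zero. Multiply (\ref{eqn:hall}) by $\mu(S)$ and sum over all pairs with $\dim V+\dim S=d$. The result is that
$$
U_d=\sum_{\dim V+\dim S=d}\mu(S)\,q^{(2g-2)\dim V\dim S}\,\frac{|\Hom_\Gamma(S,V)|}{|\Aut S|\,|\Aut V|}
$$
satisfies
\begin{equation}\label{eqn:Ud}
U_d=\sum_{r,a,b}q^{(2g-2)r(d-r)+a}\,(q^b-1)\,\frac{|Z_{r,a,b}(\FF_q)|}{|\GL(r,\FF_q)|\,|\GL(d-r,\FF_q)|}\, .
\end{equation}
Here $Z_{r,a,b}\subset\cR_r\times\cR_{d-r}$ is the locus of pairs $(S,V)$ with $S$ absolutely simple, $\dim\Hom_\Gamma(S,V)=a$ and $\delta(V,S)=b$.

We claim that $U_d$ is a polynomial in the numbers $|\cR_n(\FF_q)|$ and $|(\Sym^k\cM_n)(\FF_q)|$, for $n,k\leq d$, whose coefficients lie in $\QQ(q)$ and depend only on $g$ and $d$. Put
$$
f(S,w)=\sum_{\dim V=w}\frac{|\Hom_\Gamma(S,V)|}{|\Aut V|}\, , \qquad\text{so that}\quad f(0,w)=\frac{|\cR_w(\FF_q)|}{|\GL(w,\FF_q)|}\, ,
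$$
and $f(S,w)=0$ for $w<0$. For $w<d$, we sort the maps $S\to V$ by their kernel $S''$ and apply (\ref{eqn:hall}), in which the defect now vanishes. Writing $r=\dim S/S''$, we get
$$
f(S,w)=f(0,w)+\sum_{S''\subsetneq S}q^{(2g-2)r(w-r)}f(S/S'',w-r).
$$
Hence $f(S,w)$ is a linear combination of the $f(0,w')$, $w'\leq w$, with coefficients in $\ZZ[q]$ that depend only on $g,w,w'$ and the type of $S$. By the type we mean the list of the dimensions, multiplicities and degrees $[\End_\Gamma S_i:\FF_q]$ of the simple summands.

The number of modules $S$ of a given type is a universal polynomial in the numbers $\sigma_{n,k}$ of simple modules of dimension $nk$ and degree $k$. These correspond to the Frobenius orbits of length $k$ of absolutely simple modules of dimension $n$. Also $\cM_n(\FF_q)$ is the set of semisimple modules of dimension $n$, so
$$
\sum_{n\geq 0}|\cM_n(\FF_q)|\,x^n=\prod_{n,k\geq1}(1-x^{nk})^{-\sigma_{n,k}} .
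$$
Using this over all extensions of $\FF_q$, we find inductively that the $\sigma_{n,k}$ with $nk\leq d$ are universal polynomials in the $|\cM_n(\FF_{q^k})|$ with $nk\leq d$. The latter are universal polynomials in the numbers of $\FF_q$-points of the symmetric powers. The claim follows.

Now clear denominators in (\ref{eqn:Ud}) and apply (E4). We obtain the same identity with E-polynomials in place of numbers of points. By the hypothesis and (E3), its left hand side has the same value for $\Gamma$ as for $\pi_g$. That value is zero, because the defect of $\pi_g$ vanishes. On the right hand side, only values $b\geq 0$ occur over $\CC$. So (E2) shows that $Z_{r,a,b}(\CC)$ is empty for $b>0$, and the induction is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The tower of abelian covers}\label{sec:tower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here until Proposition \ref{prop:surface}, we assume that $g\geq1$ and that $\delta$ vanishes on $\cC(\Gamma)$. Define $\Gamma_0=\Gamma$ and
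$$
L_i=H_1(\Gamma_i,\ZZ)/\text{torsion}, \qquad \Gamma_{i+1}=\ker(\Gamma_i\to L_i/2L_i).
$$
These are characteristic subgroups of finite index. Put
$$
K=\bigcap_i\Gamma_i, \qquad \Lambda=\Gamma/K, \qquad \Lambda_i=\Gamma_i/K, \qquad 2g_i-2=[\Gamma:\Gamma_i]\,(2g-2).
$$
Our aim is to show that $\Lambda\cong\pi_g$.

By induction on $k$, the image of $\Gamma_{i+k}$ in $L_i$ lies in $2^kL_i$. Hence $K$ maps to zero in $L_i$, and $H_1(\Lambda_i,\ZZ)/\text{torsion}=L_i$. So the $\Lambda_i$ form a descending chain of normal subgroups of finite index, with $\Lambda_0=\Lambda$ and
\begin{equation}\label{eqn:rfrs}
\bigcap_i\Lambda_i=1, \qquad \ker\big(\Lambda_i\to H_1(\Lambda_i,\QQ)\big)\subset\Lambda_{i+1}.
\end{equation}
A group with such a chain is called RFRS, and the chain is called a \emph{witnessing chain}. It follows from (\ref{eqn:rfrs}) that $\Lambda$ is torsion-free.

\begin{lem}\label{lem:tower}
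The following hold for all $i$.
\begin{enumerate}
\item For $j\geq i$, induction takes $\cC(\Gamma_j)$ to $\cC(\Gamma_i)$.
\item The rank of $L_i$ is $2g_i$.
\item If $V$ is a $\Lambda_i$-module that lies in $\cC(\Gamma_i)$, then
$$
\dim H^1(\Lambda_i,V)\leq(2g_i-2)\dim V+\dim V^{\Lambda_i}+\dim V_{\Lambda_i}.
$$
\item For every non-trivial character $\xi$ of $L_i$, we have $\dim Z^1(\Lambda_i,\CC_\xi)=2g_i-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Induction from $\Gamma_{i+1}$ to $\Gamma_i$ is a morphism of representation varieties, and it takes a trivial module to a sum of characters of $L_i$. This proves (1). By Shapiro's lemma, the defect of $\Gamma_i$, computed with $g_i$ in place of $g$, then vanishes on $\cC(\Gamma_i)$. This gives (2). It also gives (3), since inflation is injective on $H^1$.

For (4), the spaces $Z^1(\Gamma_i,\CC_\xi)$ form a vector bundle of rank $2g_i-1$ over $\Hom(L_i,\CC^*)-\{1\}$. We have to see that all these cocycles vanish on $K$. If $\xi$ has order $2^k$, it is trivial on $\Gamma_{i+k}$. A cocycle then restricts to a homomorphism $\Gamma_{i+k}\to\CC$, which vanishes on $K$. Such characters are Zariski dense, so evaluation at an element of $K$ is zero on the whole bundle.
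\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Novikov rings}\label{sec:novikov}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\varphi:H\to\ZZ$ be an epimorphism with kernel $N$, and choose $t\in H$ with $\varphi(t)=1$. The group algebra $R=\QQ H=\bigoplus_k\QQ N\,t^k$ is graded by $k$. The Novikov rings $\hR_+$ and $\hR_-$ consist of the series $\sum a_kt^k$, $a_k\in\QQ N$, whose degrees are bounded below and above, respectively. We shall use the following known result.

\begin{thm}[Kielak, Jaikin-Zapirain]\label{thm:kielak}
Let $\Lambda\neq1$ be a finitely generated RFRS group with a witnessing chain $(\Lambda_i)$. Let $\alpha$ be an endomorphism of a finitely generated free left $\QQ\Lambda$-module $F$. Suppose that $\CC_\xi\otimes_{\QQ\Lambda}\alpha$ is invertible for some character $\xi:\Lambda\to\CC^*$. Then there are a term $H=\Lambda_i$ of the chain and an epimorphism $\varphi:H\to\ZZ$ such that $\hR_+\otimes_R\alpha$ and $\hR_-\otimes_R\alpha$ are invertible.
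\end{thm}

Indeed, the Linnell division ring of $\Lambda$ is the universal division ring of fractions of $\QQ\Lambda$ \cite[Corollary 1.3 and Proposition 4.4]{JZ}, so $\alpha$ is invertible over it. Then \cite[Theorem 5.2]{Kielak}, applied to the two-term complex $\alpha$, gives a subgroup $H$ of finite index and a non-empty open subset of $H^1(H,\mathbb{R})$, stable under $\varphi\mapsto-\varphi$, on which the Novikov homology vanishes. We take a non-zero rational class in this set and rescale it. The subgroup $H$ comes from \cite[Theorem 4.13]{Kielak}, and is a term of the given witnessing chain. Another proof is given in \cite{OS}.

\begin{lem}\label{lem:coker}
In the situation of Theorem \ref{thm:kielak}, $\alpha$ is injective. As a $\QQ N$-module, $\coker\alpha$ is finitely generated and isomorphic to a direct summand of $F$.
\end{lem}

\begin{proof}
This is the usual finite domination argument, see \cite{Ranicki}. Write $F=R^m$, with $\alpha$ given by right multiplication by a matrix $A$. Let $B_\pm$ be the inverse of $A$ over $\hR_\pm$. The map
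$$
x\longmapsto(xB_+)_{<0}+(xB_-)_{\geq0},
$$
where the subscripts indicate the degrees that are kept, takes $F$ to $F$. It is $\QQ N$-linear and is a left inverse of $\alpha$. So $\alpha$ is split injective over $\QQ N$.

By truncating $B_\pm$, we obtain matrices $B'_\pm$ over $R$ and an integer $\ell\geq1$ such that $1-B'_+A$ has degrees in $[1,\ell]$ and $1-B'_-A$ has degrees in $[-\ell,-1]$. Modulo the image of $\alpha$, an element of degree $k$ can therefore be replaced by one with degrees in $[k+1,k+\ell]$, or by one with degrees in $[k-\ell,k-1]$. Hence the elements with degrees in $[0,\ell-1]$ generate $\coker\alpha$.
\end{proof}

\begin{prop}\label{prop:invertible}
Let $\Lambda\neq1$ be a finitely generated RFRS group with a witnessing chain $(\Lambda_j)$, and let $\alpha$ be an endomorphism of a finitely generated free $\QQ\Lambda$-module $F$. Suppose that $\CC_\xi\otimes_{\QQ\Lambda_j}\alpha$ is invertible for all $j$ and all characters $\xi$ of $H_1(\Lambda_j,\ZZ)/\mathrm{torsion}$. Then $\alpha$ is invertible.
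\end{prop}

\begin{proof}
Take $H=\Lambda_i$ and $\varphi$ from Theorem \ref{thm:kielak}, and put $M=\coker\alpha$. For $j\geq i$, let $N_j=N\cap\Lambda_j$, and let $J_j$ be the augmentation ideal of $\QQ N_j$. The group $\Lambda_j/N_j$ is infinite cyclic, so
$$
M/J_jM=\QQ[\Lambda_j/N_j]\otimes_{\QQ\Lambda_j}M
$$
is a finitely generated module over a ring of Laurent polynomials in one variable. Its fibers at all complex points vanish by hypothesis. Hence $M=J_jM$.

By Lemma \ref{lem:coker}, we may regard $M$ as a $\QQ N$-submodule of $F$. Then $M\subset\bigcap_jJ_jF$. This intersection is zero, because $\bigcap_jN_j=1$. So $\alpha$ is surjective, and it is injective by Lemma \ref{lem:coker}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of a free resolution}\label{sec:resolution}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the group $\Lambda$ of Section \ref{sec:tower}, which so far is only known to be finitely generated. Let $I$ be the augmentation ideal of $\QQ\Lambda$, and fix a non-trivial character $\xi$ of $L_0$. The space $\CC_\xi\otimes_{\QQ\Lambda}I$ is dual to $Z^1(\Lambda,\CC_\xi)$, so it has dimension $2g-1$. Choose $2g-1$ elements of $I$ that map to a basis of it. They define an exact sequence
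$$
P=(\QQ\Lambda)^{2g-1}\too I\too T\too0,
$$
where $T$ is finitely generated and $\CC_\xi\otimes T=0$. If $T$ has $m$ generators, we can choose $m$ relations among them that remain independent over $\CC_\xi$. Thus $T$ is a quotient of $\coker\alpha$, for some $\alpha$ as in Theorem \ref{thm:kielak}.

Fix the resulting $H=\Lambda_i$, $\varphi$, $N$ and $R$, and write $\hR=\hR_+$. Then $\hR\otimes_RT=0$, and $T$ is finitely generated over $\QQ N$ by Lemma \ref{lem:coker}.

For $j\geq i$, put $N_j=N\cap\Lambda_j$, and let $\hR_j$ and $k_j$ be the Novikov rings of $H/N_j$ and $\Lambda_j/N_j$. So $k_j$ is a field of Laurent series, and $\hR_j=k_j\otimes_{\QQ\Lambda_j}R$ is a quotient ring of $\hR$. The kernels of the maps $\hR\to\hR_j$ have zero intersection. Consider the Alexander module
$$
\cA_j=\QQ[\Lambda_j/N_j]\otimes_{\QQ\Lambda_j}I(\Lambda_j),
$$
where $I(\Lambda_j)$ is the augmentation ideal of $\QQ\Lambda_j$. It is a finitely generated module over a principal ideal domain, of rank $2g_j-1$ by Lemma \ref{lem:tower}(4). Its fiber at the trivial character is $L_j\otimes\QQ$, which has dimension $2g_j$. As a $\QQ\Lambda_j$-module, $I$ is the direct sum of $I(\Lambda_j)$ and a free module of rank $[\Lambda:\Lambda_j]-1$. Hence
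\begin{equation}\label{eqn:alex}
\hR_j\otimes_RI=k_j\otimes_{\QQ\Lambda_j}I\cong(k_j\otimes\cA_j)\oplus k_j^{[\Lambda:\Lambda_j]-1}.
\end{equation}

\begin{lem}\label{lem:novfree}
The map $\hR\otimes_RP\to\hR\otimes_RI$ is an isomorphism.
\end{lem}

\begin{proof}
It is surjective because $\hR\otimes_RT=0$. So $\hR_j\otimes_RP\to\hR_j\otimes_RI$ is surjective for all $j\geq i$. By (\ref{eqn:alex}), the dimension of the target over $k_j$ is
$$
2g_j-2+[\Lambda:\Lambda_j]=(2g-1)[\Lambda:\Lambda_j],
$$
which is also the dimension of the source. Thus an element of the kernel of the original map vanishes in every $\hR_j\otimes_RP$. As $P$ is free, that element is zero.
\end{proof}

\begin{lem}\label{lem:locfree}
Every finitely generated subgroup of $N$ is free.
\end{lem}

\begin{proof}
By Stallings' theorem \cite{Stallings}, a finitely generated torsion-free group $U$ with $H^1(U,\QQ U)\neq0$ is infinite cyclic or a non-trivial free product. By Grushko's theorem and induction on the number of generators, it is then enough to rule out a finitely generated subgroup $1\neq U\subset N$ with $H^1(U,\QQ U)=0$.

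Suppose that $U$ is such a subgroup. Then $H^1(U,\QQ N)=0$, since $\QQ N$ is a free $\QQ U$-module and $U$ is finitely generated. A cocycle $U\to\hR$ is a series of cocycles $U\to\QQ N$, and those of sufficiently low degree vanish on the generators of $U$. Working degree by degree, we get $H^1(U,\hR)=0$. By Lemma \ref{lem:novfree}, $\hR\otimes_RI$ is a free $\hR$-module of finite rank. So there is some $w\in\hR\otimes_RI$ with
$$
1\otimes(\gamma-1)=(\gamma-1)w, \qquad \gamma\in U.
$$
Let $j\geq i$ and $\gamma\in U\cap\Lambda_j$. Then $\gamma\in N_j$ acts trivially on $\hR_j$, so $1\otimes(\gamma-1)$ vanishes in $\hR_j\otimes_RI$. By (\ref{eqn:alex}), the class of $\gamma-1$ in $\cA_j$ is torsion. The quotient of $\cA_j$ by its torsion is free of rank $2g_j-1$, so the torsion maps into a line of the $2g_j$-dimensional fiber $L_j\otimes\QQ$. We have shown that
\begin{equation}\label{eqn:cyclic}
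\text{the image of $U\cap\Lambda_j$ in $L_j$ is cyclic, for all $j\geq i$.}
\end{equation}

Let $j$ be the largest index with $U\subset\Lambda_j$. The image of $U$ in $L_j$ is non-zero, hence infinite cyclic. Let $U_0$ be the kernel of $U\to L_j$. For $k\geq j$, the image of $U\cap\Lambda_k$ in $L_k$ is cyclic by (\ref{eqn:cyclic}), and it maps non-trivially to $L_j$. So it injects into $L_j$. Therefore, if $U_0\subset\Lambda_k$, then $U_0$ maps to zero in $L_k$, and $U_0\subset\Lambda_{k+1}$. It follows that $U_0=1$ and $U\cong\ZZ$. This contradicts $H^1(U,\QQ U)=0$.
\end{proof}

\begin{prop}\label{prop:resolution}
The trivial $R$-module $\QQ$ has a resolution
$$
0\too F_2\too F_1\too F_0\too\QQ\too0
$$
by finitely generated free $R$-modules, with Euler characteristic $2-2g_i$.
\end{prop}

\begin{proof}
Group algebras of free groups are free ideal rings \cite{Cohn}. By Lemma \ref{lem:locfree}, $\QQ N$ is a directed union of such rings, so it is a semifir. That is, finitely generated submodules of free $\QQ N$-modules are free, of well-defined rank. In particular, a surjection between free $\QQ N$-modules of the same finite rank is an isomorphism.

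Grade $P$ by means of an $R$-basis, and let $P_n$ be the part with degrees in $[-n,n]$. Lemma \ref{lem:novfree} and truncation give a $\QQ N$-linear map
$$
I\too\hR\otimes_RI\cong\hR\otimes_RP\too P_n,
$$
which is a left inverse of $P_n\to I$. So $P$ injects into $I$, and each $P_n$ is a direct summand of $I$ over $\QQ N$.

Choose finitely many elements of $I$ whose images generate $T$ over $\QQ N$, and let $I_n$ be the $\QQ N$-submodule generated by them and $P_n$. Then $I_n/P_n$ is isomorphic to a finitely generated submodule of the free $\QQ N$-module $\QQ\Lambda$, so it is free. The maps $I_n/P_n\to I_{n+1}/P_{n+1}$ are surjective. Hence the ranks stabilize, and these maps are isomorphisms for large $n$. Their direct limit is $T$, so $T$ is a free $\QQ N$-module of some finite rank $a$.

Tensoring $0\to\QQ[H/N]\to\QQ[H/N]\to\QQ\to0$ with $T$ over $\QQ$, we obtain an exact sequence of $R$-modules
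$$
0\too R\otimes_{\QQ N}T\too R\otimes_{\QQ N}T\too T\too0,
$$
in which $R\otimes_{\QQ N}T\cong R^a$. Combining it with $0\to P\to I\to T\to0$ gives a resolution
$$
0\too R^a\too R^a\oplus P\too\QQ\Lambda\too\QQ\too0 .
$$
Its Euler characteristic is $[\Lambda:H](1-(2g-1))=2-2g_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e duality}\label{sec:duality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $b_1(H)=2g_i$, Proposition \ref{prop:resolution} shows that $H_2(H,\QQ)$ has dimension one. Let $y$ be a generator.

\begin{lem}\label{lem:duality}
Let $V$ be an $H$-module that lies in $\cC(\Gamma_i)$. Then
$$
\cap\,y:H^k(H,V)\too H_{2-k}(H,V)
$$
is an isomorphism for all $k$.
\end{lem}

\begin{proof}
In this proof, $h^k$ and $h_k$ refer to the group $H$. Proposition \ref{prop:resolution} and Lemma \ref{lem:tower}(3), applied to $V^*$, give
$$
h_2(V)=(2-2g_i)\dim V-h_0(V)+h^1(V^*)\leq h^0(V).
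$$
For $k=0$, our map is the composition $V^H\cong H_2(H,V^H)\to H_2(H,V)$. It is injective because $H_3(H,V/V^H)=0$, so it is an isomorphism. The map for $k=2$ is the transpose of the map for $k=0$ and $V^*$, so it is an isomorphism too.

A class $c\in H^1(H,V)$ defines an extension $0\to V\to E\to\CC\to0$, and $E$ lies in $\cC(\Gamma_i)$. Up to sign, $c\cap y$ is the image of $y$ under the connecting map $H_2(H,\CC)\to H_1(H,V)$. If $c\cap y=0$, then $y$ lifts to $H_2(H,E)$. By the case $k=0$ for $E$, the element $1\in\CC$ then lifts to $E^H$, so that $c=0$. Hence the map for $k=1$ is injective. Finally, $h^1(V)=h_1(V)$, since homology and cohomology have the same Euler characteristic.
\end{proof}

\begin{prop}\label{prop:surface}
The group $\Lambda$ is isomorphic to $\pi_g$.
\end{prop}

\begin{proof}
Put $F^k=\Hom_R(F_k,R)$, regarded as a left module through $\gamma\mapsto\gamma^{-1}$. The cap product with $y$ is induced, for all coefficients, by a chain map $F^{2-\bullet}\to F_\bullet$. Let $C$ be its cone,
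$$
C_3=F^0\too C_2=F_2\oplus F^1\too C_1=F_1\oplus F^2\too C_0=F_0 .
$$
By Lemmas \ref{lem:tower}(1) and \ref{lem:duality}, the complex $\CC_\xi\otimes_{\QQ\Lambda_j}C$ is acyclic for every $j\geq i$ and every character $\xi$ of $L_j$. In particular, $\QQ\otimes_RC$ is acyclic.

The cokernel of $C_1\to C_0$ and the cokernel of the dual of $C_3\to C_2$ are both quotients of $\coker(F_1\to F_0)=\QQ$. So they are equal to their coinvariants, which vanish because $\QQ\otimes_RC$ is acyclic. Thus $C_1\to C_0$ is split surjective and $C_3\to C_2$ is split injective. It follows that $C$ is homotopy equivalent to the two-term complex
$$
C_2/C_3\too\ker(C_1\to C_0)
$$
of finitely generated stably free modules. After adding the identity map of a free module, this becomes a map $\alpha$ of free modules. They have the same rank, again because $\QQ\otimes_RC$ is acyclic.

Proposition \ref{prop:invertible}, for the group $H$ with the witnessing chain $(\Lambda_j)_{j\geq i}$, shows that $\alpha$ is invertible. So $C$ is acyclic. This means that $H^k(H,\QQ H)$ is zero for $k\neq2$ and is one-dimensional for $k=2$. Together with Proposition \ref{prop:resolution}, this says that $H$ is a Poincar\'e duality group of dimension two over $\QQ$.

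By \cite{Bowditch}, such a group has a subgroup of finite index which is the fundamental group of a closed aspherical surface. As $\Lambda$ is torsion-free, it is then a Poincar\'e duality group of dimension two over $\ZZ$ \cite[VIII.10]{Brown}. Since $b_1(\Lambda)>0$, it is the fundamental group of a closed surface \cite{EM}. This surface has Euler characteristic $(2-2g_i)/[\Lambda:H]=2-2g$ and first Betti number $2g$. So it is $\Sigma_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:symp} shows that (1) implies (2).

Assume (2). Proposition \ref{prop:surface} gives an epimorphism $\Gamma\to\pi_g$. The variety $\cR_n(\pi_g)$ is connected \cite{RBC}, so we have a closed immersion $\cR_n(\pi_g)\subset\cR_n^0(\Gamma)$. For every $\pi_g$-module $V$, the inflation map $H^1(\pi_g,V)\to H^1(\Gamma,V)$ is injective, and by (2) both sides have the same dimension. Hence a $\Gamma$-module which is an extension of two $\pi_g$-modules is a $\pi_g$-module. A deformation of a point $V\in\cR_n(\pi_g)$ over a local artinian $\CC$-algebra, as a representation of $\Gamma$, is an iterated extension of copies of $V$. So it factors through $\pi_g$. Thus the closed immersion is an isomorphism on completed local rings. It is therefore open, and (3) follows.

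Assume (3). Every module in $\cC(\Gamma)$ is a $\pi_g$-module. As $\cC(\Gamma)$ is closed under extensions, $H^1(\pi_g,V)=H^1(\Gamma,V)$ for every $\pi_g$-module $V$. Take $a,b\in H^1(\pi_g,\CC)$ with $a\cup b\neq0$. If $a\cup b$ vanished in $H^2(\Gamma,\CC)$, there would be a representation of $\Gamma$ by unipotent upper triangular $3\times3$ matrices, with entries $a$ and $b$ next to the diagonal. It would lie in $\cC(\Gamma)$ and so factor through $\pi_g$, which contradicts $a\cup b\neq0$. Hence some $z\in H_2(\Gamma,\CC)$ maps to the fundamental class of $\pi_g$. On $\cR_n^0(\Gamma)$, the form $\omega_z$ is then Goldman's form, and (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Proposition \ref{prop:conn} or Proposition \ref{prop:gl}, the defect of $\Gamma$ vanishes. Proposition \ref{prop:surface} gives an epimorphism $\Gamma\to\pi_g$. The closed subvariety $\cR_n(\pi_g)\subset\cR_n(\Gamma)$ has the same E-polynomial as $\cR_n(\Gamma)$, so by (E2) every linear representation of $\Gamma$ factors through $\pi_g$. In particular, so does every finite quotient. Since $\Gamma$ is residually finite, the epimorphism is injective.
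\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological consequences}\label{sec:topol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary \ref{cor:complex}]
Put $\Gamma=\pi_1(X)$. The classifying map $X\to K(\Gamma,1)$ induces isomorphisms on $H^1$ with local coefficients and preserves cup products. So the image of $z$ satisfies condition (1) of Theorem \ref{thm:main}. The resulting epimorphism $\Gamma\to\pi_g$ is induced by a map $X\to\Sigma_g$, because $\Sigma_g$ is aspherical. Embed $G$ in some $\GL(n,\CC)$. Then
$$
\Hom(\pi_g,G)=\Hom(\Gamma,G)\cap\cR_n^0(\Gamma)
$$
is open and closed in $\Hom(\Gamma,G)$, and the two identity components agree.
\end{proof}

For instance, the identity component of the $\SL(2,\CC)$-character variety of such an $X$ is the variety $\cM_{\mathrm{Id}}$ of \cite{MM}. Its E-polynomial is therefore given by the formula of that paper, with $2g=b_1(X)$.

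If the form is non-degenerate everywhere, we can also describe other components.

\begin{cor}
Let $\Gamma$ be finitely generated, and suppose that $\omega_z$ is non-degenerate at every representation of $\Gamma$. Let $\rho\in\cR_n(\Gamma)$ have finite image. Then all representations in the connected component of $\rho$ factor through a single quotient of $\Gamma$, which is finite or contains some $\pi_h$ with finite index.
\end{cor}

\begin{proof}
Let $\Gamma'=\ker\rho$. Restriction maps the component of $\rho$ to $\cR_n^0(\Gamma')$. If $b_1(\Gamma')=0$, the latter is a point, and we take the quotient $\Gamma/\Gamma'$.

Suppose that $b_1(\Gamma')>0$. The map (\ref{eqn:cap}) is an isomorphism for all $\Gamma$-modules, including those induced from $\Gamma'$. By Shapiro's lemma, the transfer of $z$ satisfies condition (1) of Theorem \ref{thm:main} for $\Gamma'$. The kernel $K$ of the resulting epimorphism $\Gamma'\to\pi_h$ is characteristic in $\Gamma'$, by its construction in Section \ref{sec:tower}. So it is normal in $\Gamma$, and we take the quotient $\Gamma/K$.
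\end{proof}

\begin{rem}
The following examples show the role of the hypotheses.
\begin{itemize}
\item In Theorem \ref{thm:main}, it is not enough to consider semisimple representations. Let $\Gamma=\ZZ^4$, and let $z$ be a class that is non-degenerate on $H^1(\Gamma,\CC)$. For semisimple $V$, we have $H^1(\Gamma,\End V)=H^1(\Gamma,\CC)\otimes(\End V)^\Gamma$, and $\omega_z$ is non-degenerate on this space.
\item No bound on the rank $n$ is possible in Theorem \ref{thm:E}(b). The group $\SL(2,\FF_p)$ has a presentation with as many relators as generators \cite{CR}. For large $p$, it has no non-trivial representation of dimension at most $n$. The free product $\pi_g*\SL(2,\FF_p)$ is then residually finite, and has the same representation varieties as $\pi_g$ up to rank $n$.
\item Residual finiteness is needed in Theorem \ref{thm:E}. Higman's group has four generators, four relators and no non-trivial linear representation, so its free product with $\pi_g$ satisfies both (a) and (b).
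\end{itemize}
We do not know whether the condition on the presentation can be removed from Theorem \ref{thm:E}(b).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008).

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem{BH} D. Baraglia and P. Hekmati, \emph{Arithmetic of singular character varieties and their E-polynomials}, Proc. Lond. Math. Soc. \textbf{114} (2017).

\bibitem{Bowditch} B. H. Bowditch, \emph{Planar groups and the Seifert conjecture}, J. Reine Angew. Math. \textbf{576} (2004).

\bibitem{BCR} M. R. Bridson, M. D. E. Conder and A. W. Reid, \emph{Determining Fuchsian groups by their finite quotients}, Israel J. Math. \textbf{214} (2016).

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

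\bibitem{CR} C. M. Campbell and E. F. Robertson, \emph{A deficiency zero presentation for $\SL(2,p)$}, Bull. London Math. Soc. \textbf{12} (1980).

\bibitem{Cheah} J. Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem{Cohn} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{EL} B. Eckmann and P. Linnell, \emph{Poincar\'e duality groups of dimension two, II}, Comment. Math. Helv. \textbf{58} (1983).

\bibitem{EM} B. Eckmann and H. M\"uller, \emph{Poincar\'e duality groups of dimension two}, Comment. Math. Helv. \textbf{55} (1980).

\bibitem{Fisher} S. P. Fisher, \emph{On the cohomological dimension of kernels of maps to $\ZZ$}, arXiv:2403.18758.

\bibitem{FV} S. Friedl and S. Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. \textbf{707} (2015).

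\bibitem{Goldman} W. M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984).

\bibitem{GLM} \'A. Gonz\'alez-Prieto, M. Logares and V. Mu\~noz, \emph{A lax monoidal topological quantum field theory for representation varieties}, Bull. Sci. Math. \textbf{161} (2020).

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. M. Katz, Invent. Math. \textbf{174} (2008).

\bibitem{JZ} A. Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. \textbf{27} (2021).

\bibitem{JZgenus} A. Jaikin-Zapirain, \emph{The finite and solvable genus of finitely generated free and surface groups}, Res. Math. Sci. \textbf{10} (2023).

\bibitem{Karshon} Y. Karshon, \emph{An algebraic proof for the symplectic structure of moduli space}, Proc. Amer. Math. Soc. \textbf{116} (1992).

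\bibitem{Kielak} D. Kielak, \emph{Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{LMN} M. Logares, V. Mu\~noz and P. E. Newstead, \emph{Hodge polynomials of $\SL(2,\CC)$-character varieties for curves of small genus}, Rev. Mat. Complut. \textbf{26} (2013).

\bibitem{MP} M. Magee and D. Puder, \emph{Surface words are determined by word measures on groups}, arXiv:1902.04873.

\bibitem{MM} J. Mart\'{\i}nez and V. Mu\~noz, \emph{E-polynomials of the $\SL(2,\CC)$-character varieties of surface groups}, arXiv:1407.6975.

\bibitem{Mereb} M. Mereb, \emph{On the E-polynomials of a family of $\SL_n$-character varieties}, Math. Ann. \textbf{363} (2015).

\bibitem{Morales} I. Morales, \emph{On the profinite rigidity of free and surface groups}, arXiv:2211.12390.

\bibitem{OS} B. Okun and K. Schreve, \emph{Orders and fibering}, arXiv:2403.16102.

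\bibitem{Pro} \emph{Pronilpotent completions of groups and concordance theory}, preprint, arXiv:2612.34007.

\bibitem{Ranicki} A. Ranicki, \emph{Finite domination and Novikov rings}, Topology \textbf{34} (1995).

\bibitem{RBC} A. S. Rapinchuk, V. V. Benyash-Krivetz and V. I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. \textbf{93} (1996).

\bibitem{Reineke} M. Reineke, \emph{Counting rational points of quiver moduli}, Int. Math. Res. Not. (2006).

\bibitem{Stallings} J. R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. \textbf{88} (1968).

\bibitem{Wilton} H. Wilton, \emph{On the profinite rigidity of surface groups and surface words}, arXiv:2008.12100.

\end{thebibliography}

\end{document}
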